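# Exponential Lower Bounds for the Matroid Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Chuzhoy proved that a graph of treewidth polynomial in $k$ has a $(k\times k)$-grid minor. For matroids, Johnson, Robertson and Seymour conjectured that large branch-width forces one of four minors: the uniform matroid $U_{k,2k}$, the cycle matroid of a grid, the bicircular matroid of a grid, or the dual of the latter. We show that this statement cannot hold with a polynomial bound, even for representable matroids. We construct representable matroids of branch-width $2^{\Omega(k)}$ that have no $U_{k,2k}$-minor and exclude all three matroids of the $(3\times3)$-grid. No other short list of minors restores a polynomial bound: there are $2^{\Omega(k)}$ representable matroids of branch-width $2^{\Omega(k)}$, no two of which share a minor of branch-width $k$. The fields we use grow with $k$, and the case of a fixed field remains open.

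## 1 Introduction

The Grid-Minor Theorem of Robertson and Seymour [RS86] says that grids are the only obstructions to small treewidth. For almost three decades the known bounds in this theorem were exponential or worse [RST94]. Chekuri and Chuzhoy [CC16] then showed that treewidth $k^{98}\operatorname{polylog}k$ forces a $(k\times k)$-grid minor. The exponent has since been reduced to $9$ by Chuzhoy and Tan [CT21] and to $6$ by Hajiaghayi [Haj26]. Polynomial bounds were recently obtained for the directed grid theorem as well [CIL+26, LPZ26]. It is natural to ask whether the same improvement is possible for matroids.

Let $H_k$ be the $(k\times k)$-grid. For a graph $G$, let $M(G)$ be its cycle matroid and $B(G)$ its bicircular matroid. The branch-width of $M(G)$ is at most $\mathrm{tw}(G)+1$. By [CC16], therefore, a graphic matroid of branch-width $\operatorname{poly}(k)$ has an $M(H_k)$-minor. Geelen, Gerards and Whittle [GGW07] proved a grid theorem, without a polynomial bound, for matroids representable over a fixed finite field. For general matroids more obstructions are needed. Johnson, Robertson and Seymour (see [GGW07, Gee08]) conjectured that there is a function $f$ such that every matroid of branch-width at least $f(k)$ has a minor isomorphic to one of
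$$U_{k,2k},\qquad M(H_k),\qquad B(H_k),\qquad B(H_k)^*.$$

We prove that any such function is at least exponential.

**Theorem 1.1.** *For every sufficiently large $k$, there is a matroid of branch-width at least $2^{k/400}$, representable over a finite field of characteristic two, that has no minor isomorphic to $U_{k,2k}$, $M(H_3)$, $B(H_3)$ or $B(H_3)^*$.*

One might hope that a polynomial bound returns once a few more families are added to the list. Our second theorem rules this out, whatever the families are.

**Theorem 1.2.** *For every sufficiently large $k$, there are at least $2^{k/100}$ matroids, each representable over a prime field and of branch-width at least $2^{k/400}$, such that no two of them have isomorphic minors of branch-width at least $k$.*

**Corollary 1.3.** *Let $k$ be sufficiently large, and let $\mathcal L$ be a set of matroids of branch-width at least $k$. If every representable matroid of branch-width at least $2^{k/400}$ has a minor isomorphic to a member of $\mathcal L$, then $|\mathcal L|\ge 2^{k/100}$.*

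For graphic matroids, a single obstruction suffices at a polynomial threshold. For representable matroids, exponentially many are needed even at an exponential threshold.

Our examples are very close to uniform. Their elements are points of the field $\mathrm{GF}(q)$, and a set of the right size is a basis if and only if its second elementary symmetric function is nonzero. Being close to uniform, they have large branch-width and no grid minors. The difficulty is to exclude $U_{k,2k}$, because the number of minors is doubly exponential in $k$. We show that if $q^{\Omega(1)}$ points are chosen at random, then in *every* minor of rank and corank at least $20\log q$, the proportion of non-bases is $(1+o(1))/q$. So no such minor is uniform, and each of them reveals the approximate size of the field.

In Section 6 we prove matching bounds in a more general setting. For fixed $m\ge2$, the branch-width needed to force $U_{a,b}$ or $U_{m,m}\oplus U_{0,m}$ is $\binom ba^{\Theta(1)}$. We also obtain an exponential lower bound for the Erdős–Pósa theorem of Geelen and Kabell [GK09].

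**What is not proved.** Our results concern the growth of $f$ and do not contradict its existence. They do not decide whether the theorem of [GGW07] has a polynomial bound for each fixed field, since our fields have size exponential in $k$. They also say nothing about characteristic zero. For binary matroids, we do not even know whether branch-width $\operatorname{poly}(m)$ forces $U_{m,m}\oplus U_{0,m}$. An analogous statement for vertex-minors is conjectured in [AFF+26].

**Related Work.** Codes obtained from Reed–Solomon codes by altering one monomial are well studied, as is the use of symmetric functions to decide whether they are MDS; see [BPR17]. Lemma 3.2 is a form of the classical fact that a parabola is a Sidon set (see [Cil12]). Lemma 5.1 is a weighted form of the point–line incidence bound over finite fields [Vin11]. The study of random subset sums through second moments goes back to Erdős and Rényi [ER65], and the covering argument in Lemma 6.3 is standard (compare [GK09]). What we need beyond these tools is a single set of points in which all short sequences have well-spread subset sums simultaneously. We are not aware of an earlier superpolynomial lower bound for the matroid grid theorem.

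## 2 Preliminaries

We follow [Oxl11] for matroid terminology. Logarithms are to the base $2$.

Let $N$ be a matroid with ground set $E$ and rank function $r_N$. The *nullity* of $Y\subseteq E$ is $|Y|-r_N(Y)$, and the *corank* of $N$ is the nullity of $E$. We use the standard fact that every minor of $N$ can be written as $N/C\setminus D$, with $C$ independent and $D$ coindependent. Such a minor has rank $r_N(E)-|C|$. A subset $S$ of its elements is a basis of it if and only if $C\cup S$ is a basis of $N$.

If $N$ has rank $\rho$, we let $\delta(N)$ be the fraction of the $\rho$-element subsets of $E$ that are not bases. This is an isomorphism invariant, and it is zero exactly when $N$ is uniform.

We use the following estimate twice.

**Claim 2.1.** *Consider a random process with $L$ steps. Suppose that each step fails with probability at most $p\le1$, conditioned on any history of the earlier steps. Then at least $\theta L$ steps fail with probability at most $2^Lp^{\theta L}$.*

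*Proof.* All steps of a given set $I$ fail with probability at most $p^{|I|}$. Sum over the sets $I$ with $|I|\geq\theta L$. ∎

### 2.1 Branch-Width

For $Y\subseteq E$, let $\lambda(Y)=r_N(Y)+r_N(E\setminus Y)-r_N(E)$. A *branch-decomposition* of $N$ is a tree of maximum degree at most three whose leaves are the elements of $E$. Each edge of the tree splits the leaves into two sets $Y$ and $E\setminus Y$, and has width $\lambda(Y)$. The *branch-width* $\mathrm{bw}(N)$ is the minimum, over all branch-decompositions, of the largest width of an edge. Some authors add one to this value, which does not affect our results.

The function $\lambda$ is invariant under duality and is at most the rank of $N$. Hence $\mathrm{bw}(N^*)=\mathrm{bw}(N)$, and both the rank and the corank of $N$ are at least $\mathrm{bw}(N)$.

### 2.2 Almost Uniform Matroids

**Definition.** A matroid of rank $\rho$ is *almost uniform* if every set of at most $\rho-2$ elements is independent and every set of at least $\rho+1$ elements is spanning.

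**Claim 2.2.** *Every minor of an almost uniform matroid is almost uniform.*

*Proof.* Let $N$ be almost uniform of rank $r$. Consider a minor $N/C\setminus D$ as above, of rank $\rho=r-|C|$, and a set $Y$ of its elements. If $|Y|\le\rho-2$, then $C\cup Y$ is independent in $N$. If $|Y|\ge\rho+1$, then $C\cup Y$ spans $N$. In either case $Y$ has the same property in the minor. ∎

**Claim 2.3.** *An almost uniform matroid has no minor isomorphic to $M(H_3)$, $B(H_3)$, $B(H_3)^*$, $M(K_5)$, $B(K_5)$ or $U_{2,2}\oplus U_{0,2}$.*

*Proof.* By Claim 2.2, it suffices to check that none of these matroids is almost uniform.

- $M(H_3)$ has rank $8$ and a circuit with $4$ elements.
- $B(H_3)$ has rank $9$, and two adjacent squares form a circuit with $7$ elements.
- $B(H_3)^*$ has rank $3$, and the complement of that circuit is a hyperplane with $5$ elements.
- $M(K_5)$ and $B(K_5)$ have ranks $4$ and $5$. The six edges of a $K_4$ are non-spanning in both.
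- $U_{2,2}\oplus U_{0,2}$ has rank $2$ and a non-spanning set with $3$ elements. ∎

**Claim 2.4.** *If $N$ is almost uniform, with rank $r\geq 2$ and $n=2r$ elements, then $\mathrm{bw}(N)\ge n/3-4$.*

*Proof.* Every branch-decomposition has an edge with at least $n/3$ leaves on each side. Let $Y$ be the smaller side, so that $|Y|\le r\le|E\setminus Y|$. Then $r_N(Y)\ge|Y|-2$ and $r_N(E\setminus Y)\ge r-2$. Therefore $\lambda(Y)\ge|Y|-4$. ∎

## 3 A Twisted Vandermonde Matroid

In this section we define our matroids, state the main technical theorem, and deduce Theorems 1.1 and 1.2 from it. Let $F=\mathrm{GF}(q)$.

**Definition.** Let $X\subseteq F$ have $2r$ elements, where $r\ge3$. The matroid $T(X)$ has ground set $X$ and is represented over $F$ by assigning to each $t\in X$ the vector
$$\left(1,\ t,\ \ldots,\ t^{r-3},\ t^{r-1},\ t^r\right)\in F^r.$$

Note that the power $t^{r-2}$ is omitted. For $S\subseteq F$, let $e_1(S)=\sum_{t\in S}t$ and $e_2(S)=\sum_{\{t,u\}\subseteq S}tu$, where the second sum is over two-element subsets.

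**Lemma 3.1.** *The matroid $T(X)$ has rank $r$ and is almost uniform. An $r$-element set $S\subseteq X$ is a basis if and only if $e_2(S)\ne0$.*

*Proof.* The first $r-2$ coordinates form a Vandermonde matrix, so any $r-2$ elements are independent.

The vectors of a set $S$ fail to span $F^r$ exactly when $S$ is contained in the set of roots of a nonzero polynomial of degree at most $r$ whose coefficient of $x^{r-2}$ is zero. If $|S|\ge r+1$, there is no such polynomial. If $|S|=r$, the only candidates are the scalar multiples of $\prod_{t\in S}(x-t)$. The coefficient of $x^{r-2}$ in this product is $e_2(S)$. ∎

To compute $e_2$, we use the set $\Gamma=F^2$ with the operation
$$(a,b)\cdot(a',b')=(a+a',\ b+b'+aa').$$
This is an abelian group: it is the multiplicative group of the polynomials $1+ax+bx^2$ modulo $x^3$. For $t\in F$, let $\gamma(t)=(t,0)$. Then for every $S\subseteq F$,
$$\prod_{t\in S}\gamma(t)=\bigl(e_1(S),\,e_2(S)\bigr).\tag{1}$$

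**Lemma 3.2.** *The elements $\gamma(t)\gamma(u)^{-1}$, over all ordered pairs $(t,u)$ with $t\ne u$, are distinct.*

*Proof.* We have $\gamma(u)^{-1}=(-u,u^2)$, and so $\gamma(t)\gamma(u)^{-1}=\bigl(t-u,\ -u(t-u)\bigr)$. When $t\neq u$, this pair determines $u$ and then $t$. ∎

From now on $q$ is sufficiently large, and
$$n=2\left\lfloor q^{1/16}/16\right\rfloor,\qquad\text{so that}\qquad n\le q^{1/16}/8.$$
By Lemma 3.1 and Claim 2.4, every $X\subseteq F$ with $|X|=n$ satisfies
$$\mathrm{bw}(T(X))\ge n/3-4\ge q^{1/17}.\tag{2}$$

Our main technical result is the following.

**Theorem 3.3.** *For every sufficiently large prime power $q$, there is a set $X\subseteq\mathrm{GF}(q)$ of $n$ elements such that every minor $N$ of $T(X)$ whose rank and corank are both at least $20\log q$ satisfies*
$$\left|\delta(N)-\frac1q\right|\le q^{-5/4}.$$
*Moreover, $n$ independent uniform elements of $\mathrm{GF}(q)$ form such a set with probability at least $1-q^{-1/2}$.*

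We prove it in Sections 4 and 5, after showing how it implies the main theorems.

**Proof of Theorem 1.1.** Let $q=2^{\lfloor k/20\rfloor}$, and let $X$ be given by Theorem 3.3. By (2), the branch-width of $T(X)$ is at least $2^{(k/20-1)/17}$, which exceeds $2^{k/400}$ for large $k$. By Claim 2.3, $T(X)$ has none of the three grid minors.

Since $k\ge20\log q$, every minor $N$ of rank $k$ and corank $k$ has $\delta(N)\ge q^{-1}-q^{-5/4}>0$. Hence no such minor is $U_{k,2k}$. ∎

**Proof of Theorem 1.2.** Let $Q=2^{k/20}$. By the prime number theorem, the interval $(Q/2,Q]$ contains at least $Q/(3\ln Q)$ primes. List them in increasing order and keep every $\lceil5Q^{3/4}\rceil$-th one. We obtain a set $\mathcal P$ of at least $Q^{1/5}=2^{k/100}$ primes, any two of which differ by at least $5Q^{3/4}$.

For $q\in\mathcal P$, let $T_q$ be the matroid given by Theorem 3.3. By (2), its branch-width is at least $(Q/2)^{1/17}\ge2^{k/400}$.

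Suppose that $q<q'$ belong to $\mathcal P$, and that a matroid $N$ of branch-width at least $k$ is isomorphic to a minor of both $T_q$ and $T_{q'}$. Its rank and corank are at least $k\geq 20\log q'$. Applying Theorem 3.3 to both matroids gives
$$\frac1q-\frac1{q'}\le 2(Q/2)^{-5/4}<5Q^{-5/4}.$$
On the other hand, $\frac1q-\frac1{q'}\ge(q'-q)/Q^2\ge5Q^{-5/4}$. This is a contradiction. ∎

Corollary 1.3 follows, because each member of $\mathcal L$ is isomorphic to a minor of at most one $T_q$.

## 4 Constructing a Mixing Set

For a probability distribution $\mu$ on $\Gamma$, let $\|\mu\|^2=\sum_{y}\mu(y)^2$. For $g\in\Gamma$, let $\mu g$ be the translate of $\mu$ by $g$; it has the same norm as $\mu$. Let $s=\lceil9\log q\rceil$.

**Definition.** A set $X\subseteq F$ is *mixing* if the following holds for every sequence $t_1,u_1,\ldots,t_s,u_s$ of distinct elements of $X$. Choose $\xi_i$ uniformly from $\{t_i,u_i\}$, independently for each $i$. Then the distribution $\mu$ of $\gamma(\xi_1)\cdots\gamma(\xi_s)$ satisfies $\|\mu\|^2\le q^{-7/4}$.

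The uniform distribution on $\Gamma$ has squared norm $q^{-2}$, so the definition leaves some room. We use this room to make the failure probability of a single sequence polynomially small *per element*. That is what allows a union bound over all sequences.

**Theorem 4.1.** *Let $x_1,\ldots,x_n$ be independent uniform elements of $F$. With probability at least $1-q^{-1/2}$, they are distinct and form a mixing set.*

We first analyze one step. For $t,u\in F$, let
$$\mu_{t,u}=\tfrac12\bigl(\mu\gamma(t)+\mu\gamma(u)\bigr).$$
By the triangle inequality, $\|\mu_{t,u}\|\le\|\mu\|$. We call the ordered pair $(t,u)$ *bad for $\mu$* if $\|\mu_{t,u}\|^2>\frac34\|\mu\|^2$.

**Lemma 4.2.** *If $\|\mu\|^2>q^{-7/4}$, then a uniformly random pair $(t,u)\in F^2$ is bad for $\mu$ with probability at most $3q^{-1/4}$.*

*Proof.* Let $R(g)=\sum_y\mu(y)\mu(yg)$. Then $R\geq 0$ and $\sum_gR(g)=1$. Expanding the square gives
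$$\|\mu_{t,u}\|^2=\tfrac12\|\mu\|^2+\tfrac12R\bigl(\gamma(t)\gamma(u)^{-1}\bigr).$$
So a bad pair satisfies $R(\gamma(t)\gamma(u)^{-1})>\|\mu\|^2/2$.

At most $2/\|\mu\|^2<2q^{7/4}$ elements $g\in\Gamma$ have $R(g)>\|\mu\|^2/2$. By Lemma 3.2, each of them arises from at most one pair with $t\ne u$. Including the $q$ pairs with $t=u$, there are at most $3q^{7/4}$ bad pairs. ∎

**Proof of Theorem 4.1.** Fix a sequence of $2s$ distinct indices from $\{1,\ldots,n\}$. Let $t_1,u_1,\ldots,t_s,u_s$ be the corresponding field elements, which are independent and uniform. Let $\mu_0$ be the point mass at the identity of $\Gamma$, and let $\mu_i=(\mu_{i-1})_{t_i,u_i}$. Then $\mu_s$ is the distribution in the definition of a mixing set.

We say that step $i$ *fails* if $\|\mu_{i-1}\|^2>q^{-7/4}$ and $(t_i,u_i)$ is bad for $\mu_{i-1}$. By Lemma 4.2, this has probability at most $3q^{-1/4}$, conditioned on any outcome of the earlier steps.

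Suppose that $\|\mu_s\|^2>q^{-7/4}$. The norms are non-increasing, so $\|\mu_i\|^2>q^{-7/4}$ for all $i$. Hence each step that does not fail multiplies the squared norm by at most $3/4$. The number $z$ of such steps satisfies $(3/4)^z>q^{-7/4}$. Since $\log(4/3)>0.4$, we get
$$z<4.4\log q<s/2.$$
Thus more than $s/2$ steps fail. By Claim 2.1, the probability of this is at most
$$2^s\left(3q^{-1/4}\right)^{s/2}\le\left(4q^{-1/8}\right)^s.$$

There are at most $n^{2s}$ sequences of indices, and $n^2\le q^{1/8}/64$. So the probability that some sequence has $\|\mu_s\|^2>q^{-7/4}$ is at most $16^{-s}\le q^{-36}$. The probability that two of the $x_i$ coincide is at most $n^2/q\le q^{-7/8}$. The theorem follows. ∎

## 5 Proof of Theorem 3.3

The plan is to generate a random candidate basis of a minor in two independent halves. By (1), it is a non-basis exactly when an equation $b+b'+aa'=0$ holds, where $(a,b)$ depends on the first half and $(a',b')$ on the second. This is an incidence between a point and a line of $F^2$, and its probability depends only weakly on the two distributions.

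**Lemma 5.1.** *Let $y$ and $y'$ be independent random elements of $\Gamma$, with distributions $\mu$ and $\nu$. The probability $P$ that the second coordinate of $yy'$ is zero satisfies*
$$\left|P-\frac1q\right|\le\sqrt q\,\|\mu\|\,\|\nu\|.$$

*Proof.* Let $\psi$ be a nontrivial additive character of $F$. For $c,a\in F$, let
$$f_c(a)=\sum_b\mu(a,b)\psi(cb),\qquad h_c(a)=\sum_b\nu(a,b)\psi(cb).$$
The indicator of the event $z=0$ is $\frac1q\sum_c\psi(cz)$. Taking $z=b+b'+aa'$, we obtain
$$P-\frac1q=\frac1q\sum_{c\ne0}\ \sum_{a,a'}f_c(a)\,h_c(a')\,\psi(caa').$$
For $c\ne0$, the matrix $(\psi(caa'))_{a,a'}$ is $\sqrt q$ times a unitary matrix. So the inner sum has absolute value at most $\sqrt q\,\|f_c\|_2\|h_c\|_2$.

By Parseval's identity, $\sum_c\|f_c\|_2^2=q\|\mu\|^2$ and $\sum_c\|h_c\|_2^2=q\|\nu\|^2$. The Cauchy–Schwarz inequality now bounds $|P-1/q|$ by $\frac1q\cdot\sqrt q\cdot q\|\mu\|\|\nu\|$. ∎

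We now complete the proof of Theorem 3.3. By Theorem 4.1, it suffices to show that every mixing set $X$ of $n$ elements has the required property.

Let $N=T(X)/C\setminus D$, with $C$ independent and $D$ coindependent. Let $\rho$ be the rank of $N$, and assume that its rank and corank are at least $20\log q\ge2s$. By Lemma 3.1, a $\rho$-element set $S\subseteq E(N)$ is a non-basis of $N$ if and only if $e_2(C\cup S)=0$.

We generate a random set $S$ in two steps.

**Step 1.** Order $E(N)$ uniformly at random. Group the first $4s$ elements into $2s$ consecutive pairs, and let $Z$ consist of the next $\rho-2s$ elements. This is possible because $\rho\ge2s$ and $|E(N)|\ge\rho+2s$.

**Step 2.** Choose one element of each pair, uniformly and independently. Let $S_1$ contain the elements chosen from the first $s$ pairs, and let $S_2$ contain the other chosen elements. Set $S=Z\cup S_1\cup S_2$.

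The set $S$ has $\rho$ elements, and its distribution is invariant under all permutations of $E(N)$. It is therefore a uniformly random $\rho$-element set, and
$$\delta(N)=\Pr[e_2(C\cup S)=0].$$

Condition on any outcome of Step 1, and let
$$y=\prod_{t\in C\cup Z\cup S_1}\gamma(t),\qquad y'=\prod_{t\in S_2}\gamma(t).$$
These two elements are independent. The set $C\cup Z$ is now fixed, so it only translates the distribution of $y$. Since $X$ is mixing, both distributions have squared norm at most $q^{-7/4}$.

By (1), $e_2(C\cup S)$ is the second coordinate of $yy'$. By Lemma 5.1, the conditional probability that it vanishes differs from $1/q$ by at most
$$q^{1/2}\cdot q^{-7/4}=q^{-5/4}.$$
Averaging over Step 1 completes the proof. ∎

## 6 Extensions

### 6.1 Disjoint Cocircuits

Geelen and Kabell [GK09] proved that there is a function $g$ such that every matroid of rank at least $g(\ell,k)$ has either $\ell$ disjoint cocircuits or a minor isomorphic to $U_{k,2k}$, $M(K_k)$ or $B(K_k)$. This function cannot be polynomial.

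**Corollary 6.1.** *Every such function satisfies $g(3,k)>2^{k/400}$ for all sufficiently large $k$.*

*Proof.* The matroid $T(X)$ in the proof of Theorem 1.1 has rank $r\ge2^{k/400}$ and no $U_{k,2k}$-minor. By Claim 2.3, it has no $M(K_k)$-minor and no $B(K_k)$-minor. Each of its hyperplanes has at most $r$ of the $2r$ elements. So each cocircuit has at least $r$ elements, and no three cocircuits are disjoint. ∎

### 6.2 Matching Bounds for All Uniform Minors

Let $h_m(a,b)$ be the least integer such that every matroid of at least this branch-width has a minor isomorphic to $U_{a,b}$ or to $U_{m,m}\oplus U_{0,m}$. By duality, $h_m(a,b)=h_m(b-a,b)$, so we may assume that $a\le b/2$.

**Theorem 6.2.** *Let $m\ge2$ and $2\le a\le b/2$, and let $\beta=\binom ba$. If $\beta$ exceeds an absolute constant, then*
$$\beta^{1/2400}\le h_m(a,b)\le m(2\beta)^{m+1}.$$
*The lower bound is witnessed by almost uniform matroids that are representable in characteristic two.*

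In particular, $h_m(k,2k)=2^{\Theta(k)}$ for each fixed $m\geq 2$. So among almost uniform matroids, the exponential order of Theorem 1.1 is best possible.

The upper bound rests on the following lemma.

**Lemma 6.3.** *A matroid of rank at least $a$ and corank $c$, with no $U_{a,b}$-minor, has a hyperplane of nullity at least $c/\beta-a$.*

*Proof.* Contract an independent set $I$ to obtain a matroid $N$ of rank $a$ with $c+a$ elements. Extend a basis of $N$ to a maximal set $Z$ all of whose $a$-element subsets are bases. Then $|Z|<b$.

By maximality, every element of $N$ is spanned by some $a-1$ elements of $Z$. Thus $N$ is covered by at most $\binom{b-1}{a-1}\le\beta$ hyperplanes. One of them has at least $c/\beta$ elements, and hence nullity at least $c/\beta-a$. Its union with $I$ is a hyperplane of the original matroid with the same nullity. ∎

For the lower bound we need a variant of Theorem 4.1, in which pairs are replaced by larger blocks. For $Y\subseteq F$ we write $\gamma(Y)=\{\gamma(t):t\in Y\}$, and products of subsets of $\Gamma$ are taken elementwise.

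**Lemma 6.4.** *Let $q$ be sufficiently large, and let $j,\ell$ be positive integers with $16\le\ell\le q^{3/4}$ and $\ell^j>q^6$. There is a set $X\subseteq F$ of $n$ elements such that any $j$ disjoint $\ell$-element subsets $Y_1,\ldots,Y_j$ of $X$ satisfy*
$$|\gamma(Y_1)\cdots\gamma(Y_j)|>q^{3/2}.$$

*Proof.* Let $A,U\subseteq\Gamma$ with $A\ne\emptyset$. Let $W$ be the set of $t\in F$ with $|A\gamma(t)\cap U|\ge|A|/2$, and let $w=|W|$. We first show that
$$w\le4|U|/|A|+2\sqrt{|U|}.\tag{3}$$
For $y\in\Gamma$, let $d(y)$ be the number of $t\in W$ with $y\in A\gamma(t)$. Then $\sum_{y\in U}d(y)\ge w|A|/2$. By Lemma 3.2,
$$\sum_yd(y)^2=\sum_{t,u\in W}|A\gamma(t)\cap A\gamma(u)|\le w|A|+|A|^2.$$
The Cauchy–Schwarz inequality gives $w^2\le4w|U|/|A|+4|U|$, which implies (3).

Now choose $x_1,\ldots,x_n$ independently and uniformly from $F$. Fix a sequence of $j\ell$ distinct indices, divided into $j$ consecutive blocks of length $\ell$. Let $Y_i$ be the set of values in block $i$. Let $A_0$ consist of the identity, and let $A_i=A_{i-1}\gamma(Y_i)$.

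Reveal the values one at a time. When a value $t$ of block $i$ is revealed, let $U$ be the union of the sets $A_{i-1}\gamma(u)$ over the earlier values $u$ of the same block. We say that this step *fails* if
$$|U|\le q^{3/2}\qquad\text{and}\qquad|A_{i-1}\gamma(t)\cap U|\ge|A_{i-1}|/2.$$
We have $|U|\le\ell|A_{i-1}|$. By (3), the conditional probability of failure is at most $(4\ell+2q^{3/4})/q\le6q^{-1/4}$.

Suppose that $|A_j|\le q^{3/2}$. The sizes $|A_i|$ are non-decreasing, so $|U|\le q^{3/2}$ at every step. Hence each step of block $i$ that does not fail adds at least $|A_{i-1}|/2$ new elements to $U$. If block $i$ has at most $\ell/2$ failures, then
$$|A_i|\ge(\ell/4)|A_{i-1}|\ge\sqrt\ell\,|A_{i-1}|.$$
Since $\ell^{j/4}>q^{3/2}$, fewer than $j/2$ blocks have this property. So at least $j\ell/4$ steps fail. By Claim 2.1, this has probability at most
$$2^{j\ell}\left(6q^{-1/4}\right)^{j\ell/4}\le\left(4q^{-1/16}\right)^{j\ell}.$$
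Summing over at most $n^{j\ell}$ sequences of indices gives at most $2^{-j\ell}$. The $x_i$ are distinct with probability at least $1-q^{-7/8}$, so a suitable set $X$ exists. ∎

**Proof of Theorem 6.2.** We begin with the upper bound. Let $c_i=m(2\beta)^{m+1-i}$, and let $N$ have branch-width at least $c_0$ and no $U_{a,b}$-minor. Its rank $r$ and its corank are at least $c_0\geq a+m$.

For $i<m$ we have $c_i\ge2a\beta$, and so $c_i/\beta-a\ge c_{i+1}$. Apply Lemma 6.3 a total of $m$ times, each time to the restriction to the previous hyperplane. We obtain a flat of rank $r-m$ and nullity at least $c_m\ge m$. Contracting a basis of this flat leaves a matroid of rank $m$ with at least $m$ loops. This matroid has $U_{m,m}\oplus U_{0,m}$ as a restriction.

We turn to the lower bound. By Claim 2.3, it suffices to find an almost uniform matroid of branch-width at least $\beta^{1/2400}$ with no $U_{a,b}$-minor. There are three cases.

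**Case 1: $a<20$.** Here $\beta\le b^{19}$, so $b$ is large. Take $U_{r,2r}$ with $2r\in\{b-2,b-1\}$, which is representable over every large enough field. It has fewer than $b$ elements. By Claim 2.4, its branch-width is at least $(b-2)/3-4\ge\beta^{1/2400}$.

**Case 2: $b<16a$.** Here $\beta\le(eb/a)^a\le2^{6a}$, so $a$ is large. The matroid $U_{a,b}$ has $U_{a,2a}$ as a restriction. We may therefore use the matroid from the proof of Theorem 1.1 with $k=a$. Its branch-width is at least $2^{a/400}\ge\beta^{1/2400}$.

**Case 3: $a\ge20$ and $b\ge16a$.** Let $\ell=\lfloor b/a\rfloor\ge16$ and $j=\lfloor a/2\rfloor\ge10$. Then
$$\beta\le\bigl(e(\ell+1)\bigr)^a\le\ell^{2a}\le\ell^{6j}.$$
Let $q$ be the power of two with $\ell^{j/7}\le q<2\ell^{j/7}$. Then $q\ge\beta^{1/42}$, so $q$ is large. It follows that $q^6<64\,\ell^{6j/7}\le\ell^j$. We also have $\ell\le q^{7/j}\le q^{3/4}$. Let $X$ be given by Lemma 6.4. By (2), $\mathrm{bw}(T(X))\ge\beta^{1/714}$.

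Let $N=T(X)/C\setminus D$ be a minor of rank $a$ with $b$ elements, where $C$ is independent and $D$ is coindependent. Choose disjoint $\ell$-element sets $Y_1,\ldots,Y_a\subseteq E(N)$. Let $Z$ be empty if $a$ is even, and a single element of $Y_a$ otherwise. Define
$$A=\Bigl(\prod_{t\in C\cup Z}\gamma(t)\Bigr)\gamma(Y_1)\cdots\gamma(Y_j),\qquad A'=\gamma(Y_{j+1})\cdots\gamma(Y_{2j}).$$
Both sets have more than $q^{3/2}$ elements. Apply Lemma 5.1 to the uniform distributions on $A$ and $A'$. The error term is less than $1/q$, so some product $yy'$, with $y\in A$ and $y'\in A'$, has second coordinate zero.

By (1), there is a set $S$ containing one element of each $Y_i$ such that $e_2(C\cup S)=0$. By Lemma 3.1, $S$ is an $a$-element non-basis of $N$. Hence $N$ is not $U_{a,b}$. ∎
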